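# Continuation beyond complete blow-up via complex parameters for semilinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue nonnegative solutions of $u_t=\Delta u+\lambda f(u)$ past the time of complete blow-up, for $f(u)=u^p$ with $p>2$ and for $f(u)=e^u$. The space dimension and the bounded initial data are arbitrary. After showing that the solution becomes global when $\lambda$ is moved into the upper half-plane, we let the parameter return to the real axis. Before the complete blow-up time, this gives back the minimal real solution. After that time, subsequences converge to global classical solutions with strictly positive imaginary part. The limit is unique for almost every $\lambda$, and for every $\lambda$ if the solution increases in time on a bounded domain. As an application, we show that beyond its extremal parameter the Gelfand problem has exactly one solution with imaginary part in $[0,\pi]$, and that this solution attracts all the continuations.

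*MSC.* 35K58, 35B44, 35B60, 35J61.
*Key words.* Complete blow-up, analytic continuation, supercritical heat equation, Gelfand problem.

## 0. Introduction

Continuation after blow-up is one of the basic questions about the equation $u_t=\Delta u+\lambda f(u)$. In terms of combustion, it asks what the model says after ignition. Mathematically, one wants to associate to a solution that becomes unbounded in finite time a solution of the same equation at later times. This paper constructs such a continuation for the exponential and for all powers $p>2$, with no restriction on the dimension or on the size or shape of the data.

For surveys of blow-up, see Galaktionov and Vázquez (2002) and Quittner and Souplet (2019). Continuation has been approached in two ways.

The first stays within real functions and truncates $f$. For supercritical nonlinearities, the resulting minimal solution can outlive the classical one; see Galaktionov and Vázquez (1997) and Fila, Matano and Poláčik (2005). In general, however, there is a time $T_c$ after which the minimal solution is infinite everywhere. This is the complete blow-up of Baras and Cohen (1987), and it rules out any nonnegative continuation.

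The second approach goes back to Masuda (1984). For $f(u)=u^2$ and nearly constant data, he passed around the blow-up time through complex time. Later work has treated special solutions of the one-dimensional quadratic equation, analytically or by computer. To our knowledge, the existence of a complex continuation has remained open for general data, and in particular for supercritical powers and for the exponential.

We complexify the parameter $\lambda$ instead of time. This keeps the maximum principle available, and it requires no information on blow-up rates, profiles or blow-up sets. It also gives $T_c$ a new meaning: it is exactly the time at which an infinitesimal imaginary part becomes of order one. The exponents $p\le2$ are not covered, and Section 5.1 shows that our main theorem is false as stated for $p=2$.

Section 1 formulates the problem and collects what we need about real solutions. Section 2 shows that solutions are global for nonreal parameters, and that a lower bound on the imaginary part gives an upper bound on the solution. Section 3 obtains such a lower bound from complete blow-up and proves our main result, Theorem 3.3.

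In Section 4, we show for time-increasing solutions that the continuation is unique and coincides with continuation through complex time. We also compare our results with the literature in more detail there. Section 5 contains examples, including the Gelfand problem.

## 1. Problem formulation and real solutions

Let $N\ge1$, and let $\Omega$ be either $\mathbb R^N$ or a bounded domain in $\mathbb R^N$ with $C^\infty$ boundary. In the second case, we impose homogeneous Dirichlet or Neumann conditions. Let $u_0\ge0$ be bounded and continuous on $\overline\Omega$, with $u_0=0$ on $\partial\Omega$ in the Dirichlet case. We study
$$u_t=\Delta u+\mu f(u),\qquad u(0)=u_0, \tag{1.1}$$
in the following two cases:

- **(P)** $f(u)=u^p$ (principal branch) with a real $p>2$, and $u_0\not\equiv0$;
- **(E)** $f(u)=e^u$.

The parameter $\mu$ is either positive or in $\mathbb H=\{\operatorname{Im}\mu>0\}$, and the solution is called $u_\mu$. The letter $\lambda$ always denotes a positive number. When $\lambda$ is fixed, we may take $\lambda=1$ by rescaling $t$ and $x$. Positive constants $c,C$ can change from line to line.

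Let $S(t)$ be the heat semigroup for the given boundary condition, and let $k_t>0$ be its kernel. For bounded $\Omega$, let $\varphi>0$ be the principal eigenfunction of $-\Delta$ with $\max\varphi=1$, and let $\nu\ge 0$ be its eigenvalue. Thus $\varphi\equiv1$ in the Neumann case, and $\varphi$ is comparable to the distance from $\partial\Omega$ in the Dirichlet case. For $t$ in any compact subset of $(0,\infty)$, we have
$$c\,\varphi(x)\varphi(y)\le k_t(x,y)\le C\varphi(x)\varphi(y); \tag{1.2}$$
see Davies (1989).

It is convenient to move $\mu$ from the equation into the data. With $\theta:=\pi/(p-1)<\pi$, set
$$
\begin{aligned}
&D:=\{0<\arg z<\theta\}, && J_\mu(z):=\mu^{1/(p-1)}z &&\text{in case (P)},\\
&D:=\{0<\operatorname{Im}z<\pi\}, && J_\mu(z):=z+\log\mu &&\text{in case (E)}.
\end{aligned}
$$
Then $v_\mu:=J_\mu(u_\mu)$ should solve
$$v_t=\Delta v+f(v),\qquad v(0)=v_0,\qquad v=b\ \text{ on }\partial\Omega\text{ in the Dirichlet case}, \tag{1.3}$$
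with $v_0=J_\mu(u_0)$ and $b=J_\mu(0)$. The Neumann condition is unchanged.

We also use (1.3) with other continuous $v_0$ and compatible constants $b$, always with $b=0$ in case (P). Conditions on $b$ are void outside the Dirichlet case. A *solution* of (1.3) is a classical solution with values in $\overline D$ which is bounded on compact time intervals. Since $\overline D$ is convex and $f$ is $C^2$ on it, solutions are unique and depend continuously on the data.

We write $v=X+iY$, put $\alpha=\arg v$ in case (P), and use the dot product of $\mathbb C=\mathbb R^2$. If $\Gamma$ is convex and locally $C^{1,1}$, then
$$(\partial_t-\Delta)\Gamma(v)\le\nabla\Gamma(v)\cdot f(v) \tag{1.4}$$
in the weak sense. For concave $\Gamma$, the inequality is reversed.

Now fix $\lambda$, and let $T(\lambda)$ be the lifetime of the bounded real solution $u_\lambda$. Put $f_M(s):=f(\min(s,M))$, and let $w_M$ be the global solution of
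$$w_t=\Delta w+\lambda f_M(w) \tag{1.5}$$
with $w(0)=u_0$ and the boundary condition of (1.1). The *minimal solution* is the increasing limit $\bar u_\lambda:=\lim_{M\to\infty}w_M$, with values in $[0,\infty]$. The *complete blow-up time* is
$$T_c(\lambda):=\inf\{t>0:\ \bar u_\lambda\equiv\infty\text{ on }(t,\infty)\times\Omega\}\ \ge\ T(\lambda).$$

The next result is essentially known; compare Baras and Cohen (1987) and Martel (1998). Its proof uses the concave change of unknown of Brezis et al. (1996).

**Lemma 1.1.** *For every $\lambda>0$, we have:*

1. *If $t<T_c(\lambda)$, then $\bar u_\lambda(t,\cdot)$ is finite a.e.*
2. *If $0<\lambda'<\lambda$, then $u_{\lambda'}$ exists and is bounded on $[0,T_c(\lambda))\times\Omega$. On that set, $u_{\lambda'}\to\bar u_\lambda$ pointwise as $\lambda'\uparrow\lambda$.*

*Proof.* Take $\lambda=1$ and write $\bar u=\bar u_1$.

(1) We have $\bar u(t')\ge S(t'-t)\bar u(t)$ for $t'>t$. If $\bar u(t,\cdot)$ is infinite on a set of positive measure, this gives $T_c\le t$.

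(2) For $\eta>0$, define
$$H(s):=s(1+\eta s^{p-1})^{-1/(p-1)}\ \text{ in case (P)},\qquad H(s):=-\log(e^{-s}+\eta)\ \text{ in case (E)}.$$
On $[0,\infty)$, the function $H$ is bounded, increasing and concave, and $H'f=f(H)$. For small $\eta$, we have $H\ge J_{\lambda'}$ on $[0,\|u_0\|_\infty]$. Concavity gives
$$H(w_M(t))\ge H(0)+S(t)\big(H(u_0)-H(0)\big)+\int_0^tS(t-s)\big[H'(w_M)f_M(w_M)\big](s)\,ds .$$
Wherever $\bar u$ is finite, the term in square brackets tends to $f(H(\bar u))$. By (1) and Fatou's lemma, $H(\bar u)$ is therefore a bounded integral supersolution of (1.3) on $[0,T_c)$. Its initial and boundary data dominate those of $v_{\lambda'}$. So Gronwall's lemma yields $v_{\lambda'}\le H(\bar u)$, which proves boundedness.

Finally, $u_{\lambda'}$ solves the truncated problem with parameter $\lambda'$ for all large $M$, so that $u_{\lambda'}\le\bar u$. It also dominates the solution of each truncated problem with parameter $\lambda'$, so that $\liminf_{\lambda'\uparrow1}u_{\lambda'}\ge w_M$ for every $M$. ∎

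## 2. Complex parameters: Global solutions and a priori bounds

In case (P), everything in this section rests on the identity
$$2z\cdot f(z)-\frac{|z|^2}{\operatorname{Im}z}\operatorname{Im}f(z)=-|z|^{p+1}\,\frac{\sin((p-2)\alpha)}{\sin\alpha}\le-c|z|^{p+1},\qquad 0<\alpha=\arg z\le\theta. \tag{2.1}$$
The equality follows from $2\cos((p-1)\alpha)\sin\alpha=\sin(p\alpha)-\sin((p-2)\alpha)$. The inequality holds because $0<(p-2)\theta<\pi$.

For $A\ge1$, define the closed convex sets
$$
\begin{aligned}
K_A&:=\{z\in\overline D:\ |z|^2\le A\operatorname{Im}z\}&&\text{in case (P)},\\
K_A&:=\{z\in\overline D:\ \operatorname{Im}z\ge1/A,\ \operatorname{Re}z\le A+A\operatorname{Im}z\}&&\text{in case (E)}.
\end{aligned}
$$
The following argument is the invariant region method of Weinberger (1975). Guo et al. (2013) used invariant regions to obtain global complex solutions for $f(u)=u^2$.

**Lemma 2.1.** *If $v_0$ and $b$ take values in $K_A$, then (1.3) has a global solution with values in $K_A$. If such data depend holomorphically on a parameter (in the supremum norm), then so does $v(t,x)$. In particular, $u_\mu$ is global for every $\mu\in\mathbb H$, and $\mu\mapsto v_\mu(t,x)$ is a holomorphic map from $\mathbb H$ into $\overline D$.*

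*Proof.* We first check that $n\cdot f(z)\le0$ for every outer normal $n$ at a point $z\in\partial K_A$.

In case (P), we have $f(0)=0$, and $f$ is tangent to the ray $\arg z=\theta$ because $p\theta=\theta+\pi$. On the circular arc, the claim is (2.1).

In case (E), we have $\operatorname{Im}f\ge0$ on the lower side and $\operatorname{Im}f=0$ on the upper side. On the remaining side, we use $\cos Y-A\sin Y\le0$ for $1/A\le Y\le\pi$.

Let $\Pi$ be the nearest point projection on $K_A$. Since $f\circ\Pi$ is bounded and Lipschitz, (1.3) with $f\circ\Pi$ in place of $f$ has a global solution $v$. The function $\Gamma=\frac12\operatorname{dist}(\cdot,K_A)^2$ is convex and $C^{1,1}$, and
$$(\partial_t-\Delta)\Gamma(v)\le(v-\Pi v)\cdot f(\Pi v)\le0.$$
Hence $\Gamma(v)=0$, and $v$ solves (1.3).

The difference quotient of two solutions $v,\tilde v$ solves a linear heat equation with the bounded potential $\int_0^1f'(v+s(\tilde v-v))\,ds$. This potential tends to $f'(v)$ as $\tilde v\to v$, which gives complex differentiability in the parameter. Finally, $J_\mu(u_0)$ and $J_\mu(0)$ lie in some $K_A$, locally uniformly in $\mu\in\mathbb H$. ∎

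We next show that positivity of $Y$ spreads, however large $v$ may be. Set
$$Z:=1-e^{-Y},\qquad\text{so that}\qquad c\min(Y,1)\le Z\le\min(Y,1).$$

**Lemma 2.2.** *There is a constant $\kappa$, depending only on $f$, such that every solution of (1.3) satisfies*
$$Z(t)\ge e^{-\kappa(t-s)}S(t-s)Z(s),\qquad s\le t. \tag{2.2}$$

*Proof.* By concavity, $(\partial_t-\Delta)Z\ge e^{-Y}\operatorname{Im}f(v)$. In case (E), the right-hand side is nonnegative. In case (P), it is nonnegative for $\alpha\le\pi/p$. For $\pi/p\le\alpha\le\theta$, we have $|v|\le CY$ because $\theta<\pi$. The right-hand side is then at least $-CY^pe^{-Y}\ge-\kappa Z$. ∎

The last result of this section turns a lower bound on $Y$ into an upper bound on the nonlinearity.

**Proposition 2.3.** *There is $\tau_0>0$, depending only on $f$, such that the following holds for $0<\tau\le\tau_0$, $s>0$, $\delta>0$ and every solution of (1.3) on $[0,s+\tau]$.*

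1. *If $Y\ge\delta$ on $[s,s+\tau]\times\overline{B_R}$ for a closed ball $\overline{B_R}\subset\Omega$, then $|f(v(s+\tau))|\le C$ on the concentric ball $B_{R/2}$.*
2. *If $\Omega$ is bounded, $\operatorname{Re}b<1$ and $Y\ge\delta\varphi$ on $[s,s+\tau]\times\Omega$, then $|f(v(s+\tau))|\le C$ on $\Omega$.*

*The constant $C$ depends only on $f,\Omega,\delta,\tau$ and $R$.*

*Proof.* (a) We first construct $\Psi\ge0$ and $r>0$ such that, where $Y>0$,
$$\Psi_t-\Delta\Psi\le-c\,Y^r\Psi^{1+r}. \tag{2.3}$$

In case (P), take $\Psi=|v|^2/Y$, which is a convex function of $v$. By (1.4) and (2.1), we get $\Psi_t-\Delta\Psi\le-c|v|^{p-1}\Psi$. This is (2.3) with $r=(p-1)/2$.

In case (E), take $\Psi=W^2/Y$ with $W:=(X-1-a(t-s))^+$. Here $a$ is a large constant, and $\tau_0:=1/a$. Again $\Psi$ is convex in $v$, and so
$$\Psi_t-\Delta\Psi\le\frac WY\Big[-2a+e^X\Big(2\cos Y-W\,\frac{\sin Y}{Y}\Big)\Big].$$
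On $(0,\pi]$, we have $\cos Y-2\sin Y/Y\le-c$. For $W\ge4$, the square bracket is therefore at most $-ce^W$, and hence at most $-cW^3$. For $0<W<4$, it is at most $-2a+2e^6$, which is also at most $-cW^3$ if $a$ is large. This gives (2.3) with $r=1$.

We have $|v|\le\Psi$ in case (P) and $X\le2+\sqrt{\pi\Psi}$ in case (E). So it is enough to bound $\Psi$.

(b) For part (1), let $x_0$ be the centre of the ball. For $C$ large, the Keller–Osserman barrier
$$C\big[(t-s)^{-1/r}+(R^2-|x-x_0|^2)^{-2/r}\big]$$
is a supersolution of $\Psi_t-\Delta\Psi=-c\delta^r\Psi^{1+r}$. It is infinite on the parabolic boundary of the cylinder and hence dominates $\Psi$.

(c) For part (2), note that $\Psi$ satisfies the homogeneous boundary condition. This is clear in the Neumann case. In the Dirichlet case, $|v|\le C_v\varphi$ gives $\Psi\le C_v^2\varphi/\delta$ for (P), while $\operatorname{Re}b<1$ gives $\Psi=0$ near $\partial\Omega$ for (E).

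Put $m(t):=\int\Psi(t)\varphi\,dx$. Testing (2.3) with $\varphi$ and using Jensen's inequality yields
$$m'\le-c\delta^r\int(\Psi\varphi)^{1+r}dx\le-c'm^{1+r}.$$
Hence $m(s+\tau/2)\le C$. By (2.3) and (1.2), we conclude that $\Psi(s+\tau)\le S(\tau/2)\Psi(s+\tau/2)\le C$. ∎

In case (E), we also need a lower bound on $X$. Since $X_t-\Delta X\ge-e^X$, comparison with an ordinary differential equation gives
$$X(t)\ge-\log(e^{-m_0}+t),\qquad m_0:=\min(\inf\operatorname{Re}v_0,\operatorname{Re}b). \tag{2.4}$$

## 3. Continuation: From $\mu$ to $\lambda$

To apply Proposition 2.3, we need a lower bound on $Y$ that survives as $\operatorname{Im}\mu\to0$. We obtain it by comparing complex solutions with the truncated real ones.

Take $\lambda=1$, and define the real-linear functional
$$L(v):=X+Y\tan(\theta/2)\ \text{ in case (P)},\qquad L(v):=X\ \text{ in case (E)}.$$
In case (P), we have $|v|\le L(v)\le C|v|$ on $\overline D$. For $M\ge1$, set
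$$\widehat M:=M+f(M)\int_M^\infty\frac{ds}{f(s)}.$$
Thus $\widehat M=Mp/(p-1)$ in case (P), and $\widehat M=M+1$ in case (E).

**Proposition 3.1.** *Let $v$ be a global solution of (1.3). Let $w$ solve (1.5) with $\lambda=1$ and a bounded continuous real initial value $w_0$, which is nonnegative in case (P) and vanishes on $\partial\Omega$ in the Dirichlet case. Suppose that for some $\eta\ge0$,*
$$w_0\le M,\qquad w_0\le L(v_0)+\eta,\qquad L(b)\ge-\eta .$$
*Then for all $t>0$ and $x\in\Omega$,*
$$w(t,x)\le\widehat M+C\big(\eta+Z(t,x)\big), \tag{3.1}$$
*where $C$ depends only on $f$, $M$ and $t$.*

*Proof.* Define $G(s):=s$ for $s\le M$, and extend $G$ by $G'(s):=f(M)/f(s)$ for $s\ge M$. Then $G$ is concave and $C^{1,1}$, and
$$\min(s,M)\le G(s)\le\widehat M,\qquad G'(s)f(s)=f_M(s)=f_M(G(s)).$$

Put $\omega:=\alpha$ in case (P) and $\omega:=Y$ in case (E). We claim that
$$|L(f(v))-f(L(v))|\le Cf(L(v))\,\omega,\qquad f_M(L(v))\,\omega\le C_MZ. \tag{3.2}$$
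In case (E), both estimates are immediate. In case (P), the expressions $L(f(v))$ and $f(L(v))$ are $|v|^p$ times smooth functions of $\alpha$, and they agree at $\alpha=0$. This gives the first estimate. For the second, $\theta<\pi$ implies $\alpha\le C\min(1,Y/|v|)$, while $f_M(L(v))\le C\min(|v|,M)^p$.

For $g:=G(L(v))$, concavity and (3.2) now give
$$g_t-\Delta g\ge G'(L(v))\,L(f(v))\ge f_M(g)-C_MZ.$$
Let $\Lambda$ be the Lipschitz constant of the nondecreasing function $f_M$. Then $d:=w-g$ satisfies $d_t-\Delta d\le\Lambda d^++C_MZ$. Moreover, $d\le\eta$ at time $0$ and on the Dirichlet boundary. By comparison and then (2.2),
$$d(t)\le e^{\Lambda t}\eta+C_M\int_0^te^{\Lambda(t-s)}S(t-s)Z(s)\,ds\le e^{\Lambda t}\eta+C_M\,t\,e^{(\Lambda+\kappa)t}Z(t).$$
Since $g\le\widehat M$, this proves (3.1). ∎

Inequality (3.1) is useful only where $w$ exceeds $\widehat M$. Complete blow-up guarantees that this happens.

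**Lemma 3.2.** *Let $\lambda=1$ and $T_c<t_2<\infty$. Then there exist $M\ge\max(1,\|u_0\|_\infty)$, a time $t_1\in(0,t_2)$ and a ball $B\Subset\Omega$ such that $w_M(t_1,\cdot)>\widehat M+2$ on $B$.*

*Proof.* Suppose not. Then $w_M\le\widehat M+2$ on $(0,t_2)\times\Omega$ for all large $M$. Consequently $f_M(w_M)\ge c_0f(w_M)$ there, with $c_0=4^{-p}$ in case (P) and $c_0=e^{-3}$ in case (E).

We now use the argument of Kaplan (1963). Let $\psi>0$ be the principal Dirichlet eigenfunction of a ball $B'\Subset\Omega$, with eigenvalue $\nu'$ and integral $1$. By Jensen's inequality, $m_M(t):=\int_{B'}w_M(t)\psi\,dx$ satisfies
$$m_M'\ge-\nu'm_M+c_0f(m_M)\qquad\text{on }(0,t_2).$$
Fix $t\in(T_c,t_2)$. Then $m_M(t)\to\infty$ as $M\to\infty$. For large $M$, the differential inequality therefore forces $m_M$ to become infinite before $t_2$. This contradicts the boundedness of $w_M$. ∎

We can now state and prove our main result.

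**Theorem 3.3.** *In both cases (P) and (E), the global solutions $u_\mu$, $\mu\in\mathbb H$, have the following properties.*

1. *For every $\lambda>0$, $t<T_c(\lambda)$ and $x\in\Omega$, we have $u_\mu(t,x)\to\bar u_\lambda(t,x)$ in $\mathbb C\cup\{\infty\}$ as $\mu\to\lambda$ nontangentially.*

2. *Let $\lambda>0$ and $T_c(\lambda)<\infty$. Every sequence $\mu_n\to\lambda$ in $\mathbb H$ has a subsequence along which $u_{\mu_n}$ converges in $C^{1,2}_{\rm loc}\big((T_c(\lambda),\infty)\times\overline\Omega\big)$. Every such limit $U$ takes values in $\overline D$, satisfies the boundary condition, and is a classical solution of*
$$U_t=\Delta U+\lambda f(U),\qquad \operatorname{Im}U>0\qquad\text{in }(T_c(\lambda),\infty)\times\Omega .$$

3. *For almost every $\lambda>0$, the whole family $u_{\lambda+i\varepsilon}$ converges as $\varepsilon\downarrow0$, in the sense of (2). It then also converges across the blow-up time, in $L^q_{\rm loc}([0,\infty)\times\overline\Omega)$. This holds for all $q<p-1$ in case (P) and for all $q<\infty$ in case (E).*

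*Proof.* For fixed $(t,x)$, the function
$$g(\mu):=\frac1{v_\mu(t,x)+i}$$
is holomorphic on $\mathbb H$ and bounded by $1$.

(1) By Lemma 1.1 and continuous dependence, $g$ extends continuously to the interval $(0,\lambda)$. Along that interval, it tends to $1/(J_\lambda(\bar u_\lambda(t,x))+i)$ at the endpoint $\lambda$. Lindelöf's theorem says that a bounded holomorphic function with such a one-sided boundary limit has the same nontangential limit. This proves (1).

(2) Take $\lambda=1$, fix $t_2>T_c$, and choose $M,t_1,B$ as in Lemma 3.2. Proposition 3.1 applies to $v=v_\mu$ and $w_0=u_0$, with some $\eta=\eta(\mu)$ that tends to $0$ as $\mu\to1$. For all $\mu\in\mathbb H$ close to $1$, (3.1) therefore gives $Z_\mu(t_1,\cdot)\ge c$ on $B$, with $c$ independent of $\mu$. By Lemma 2.2,
$$Y_\mu(t)\ge c\,e^{-\kappa(t-t_1)}S(t-t_1)\mathbf 1_B,\qquad t\ge t_2. \tag{3.3}$$
The right-hand side is continuous and strictly positive on $[t_2,\infty)\times\Omega$. If $\Omega$ is bounded, (1.2) shows that it is at least $\delta\varphi$ on each compact subinterval of $[t_2,\infty)$, for some $\delta>0$.

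Proposition 2.3 and (2.4) now bound $v_\mu$ on compact subsets of $(t_2,\infty)\times\overline\Omega$, uniformly for $\mu$ near $1$. Parabolic $L^q$ and Schauder estimates give compactness in $C^{1,2}_{\rm loc}$. We let $t_2\downarrow T_c$ and take a diagonal subsequence. Since $J_\mu$ tends to the identity, $u_\mu$ and $v_\mu$ have the same limits. The equation, the boundary condition and (3.3) all pass to the limit.

(3) For each $(t,x)$, Fatou's theorem shows that $\lim_{\varepsilon\downarrow0}g(\lambda+i\varepsilon)$ exists for a.e. $\lambda$. The set of all $(\lambda,t,x)$ where this limit exists is Borel, since $g$ is jointly continuous. By Fubini's theorem, for a.e. $\lambda$ the limit exists for a.e. $(t,x)$. For such $\lambda$, any two subsequential limits from (2) along $\lambda+i\varepsilon$ agree a.e., and hence everywhere. So the whole family converges.

For the last assertion, fix $t>0$, $x\in\Omega$ and $q$, and consider $v=v_\mu(t,x)$ as a function of $\mu$. In case (P), we have $v\ne0$ by Lemma 2.2, and $q\theta/2<\pi/2$. Hence
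$$|v|^q\le C\operatorname{Re}\big[(e^{-i\theta/2}v)^q\big].$$
In case (E), we have instead
$$|v|^q\le C\operatorname{Re}\big[e^{-i\pi/4}e^{v/2}+e^{i\pi/4}e^{-v/2}\big].$$
So $|v|^q$ has a harmonic majorant on $\mathbb H$, whose value at $\mu=i$ is locally bounded in $(t,x)\in[0,\infty)\times\overline\Omega$. After mapping $\mathbb H$ to the disc, this is a bound in the Hardy space $H^q$.

The Hardy–Littlewood theorem bounds the $L^q$ norm of the nontangential maximal function by the $H^q$ norm; see Garnett (1981). For every compact interval $I\subset(0,\infty)$, we thus obtain
$$\int_I\ \sup_{0<\varepsilon<1}|v_{\lambda+i\varepsilon}(t,x)|^q\,d\lambda\le C,$$
locally uniformly in $(t,x)$. By Fubini's theorem, the supremum is in $L^q_{\rm loc}([0,\infty)\times\overline\Omega)$ for a.e. $\lambda$. Dominated convergence completes the proof. ∎

**Remarks.** (1) Parts (1) and (2) characterize the complete blow-up time. For $t<T_c(\lambda)$, we have $\operatorname{Im}u_{\lambda+i\varepsilon}(t,x)\to0$ for a.e. $x$. For $t>T_c(\lambda)$, its lower limit is positive for every $x\in\Omega$. In particular, an incomplete blow-up at $T(\lambda)<T_c(\lambda)$ does not make the limit nonreal.

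(2) Approaching $\lambda$ from the lower half-plane gives the complex conjugate continuations.

(3) In case (P), changing $\lambda$ is equivalent to multiplying $u_0$ by a constant. So part (3) also applies to a fixed equation and almost every multiple of $u_0$.

(4) In case (P) with Dirichlet conditions, (2.3) and $|U|\le\Psi$ give $\|U(t)\|_\infty=O(e^{-\nu t})$ as $t\to\infty$.

## 4. Time-increasing solutions

### 4.1. Continuation through complex time

For solutions that increase in time, the exceptional set of parameters disappears, and our continuation is one in the sense of Masuda. This covers in particular the solid fuel ignition model, which is case (E) with $u_0=0$.

**Theorem 4.1.** *Let $\Omega$ be bounded and $T_c(\lambda)<\infty$. Suppose that $\partial_tu_\lambda(t_*,\cdot)\ge0$ for some $t_*\in(0,T(\lambda))$, and fix $t_0\in(t_*,T(\lambda))$. Then:*

1. *The limit $U$ in part (2) of Theorem 3.3 does not depend on the sequence $(\mu_n)$.*
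2. *There is $\beta_0>0$ such that for each $x\in\Omega$, there is a holomorphic function $F(\cdot,x)$ on*
$$\Sigma:=\{\operatorname{Re}\tau>t_0,\ 0<\operatorname{Im}\tau<\beta_0\}$$
*with continuous boundary values $u_\lambda(\cdot,x)$ on $(t_0,T(\lambda))$ and $U(\cdot,x)$ on $(T_c(\lambda),\infty)$.*

*Proof.* Take $\lambda=1$ and write $u=u_1$.

(a) We first extend $v_\mu$ to complex times near $t_0$. The function $u_t$ solves a linear heat equation. It does not vanish identically at $t_*$, since otherwise $u$ would be stationary from then on. By (1.2), we get $u_t(t_0)\ge c\varphi$.

Fix $t_1\in(t_*,t_0)$. We work in $L^q(\Omega)$ with $q>N$, and in a fractional power space $\mathcal X$ of the Laplacian which embeds in $C^1(\overline\Omega)$. The map $(\mu,h)\mapsto\mu f(h)$ from $\mathbb C\times\mathcal X$ to $L^q$ is analytic near $(1,u(t))$ for each $t\in[t_1,T)$. In case (P), this follows by writing $h^p=\varphi^p(h/\varphi)^p$. Indeed, $h\mapsto h/\varphi$ is bounded from $\mathcal X$ to $L^\infty$, and $u(t)\ge c\varphi$.

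For a sectorial operator and an analytic nonlinearity, the solution after the initial time is jointly analytic in time, initial value and parameter; see Henry (1981), Section 3.4. Moreover, $u_\mu(t_1)\to u(t_1)$ in $\mathcal X$ as $\mu\to1$. So there is a disc $\mathcal O$ centred at $t_0$ on which $u$ and all $v_\mu$ with $\mu$ near $1$ extend holomorphically, with values in $C^1(\overline\Omega)$. These extensions satisfy the equation, and $v_\mu\to u$ uniformly on $\mathcal O$ as $\mu\to1$.

After shrinking $\mathcal O$, we have $\operatorname{Re}\partial_\tau v_\mu\ge0$ on $\mathcal O$ for $\mu$ near $1$. In the Dirichlet case, this uses closeness in $C^1$ and $\partial_\tau v_\mu=0$ on $\partial\Omega$. Hence
$$\operatorname{Im}v_\mu(t+i\beta)\ge\operatorname{Im}v_\mu(t)\qquad\text{for }t+i\beta\in\mathcal O,\ \beta\ge0. \tag{4.1}$$

(b) Let $\mathcal O^+:=\mathcal O\cap\{\operatorname{Im}\tau\ge0\}$, and let $\mu\in\mathbb H$ be near $1$. We claim that for $\mathcal O$ small enough, all $v_\mu(\tau)$ with $\tau\in\mathcal O^+$ take values in a single set $K_A$, where $A$ depends on $\mu$.

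In case (P), Lemma 2.2 and (4.1) give $\operatorname{Im}v_\mu(\tau)\ge c_\mu\varphi$. In addition, $|v_\mu(\tau)|\le C\varphi$, and $\arg v_\mu(\tau)$ is small because $v_\mu(\tau)/\varphi$ is uniformly close to $u(t_0)/\varphi\ge c$. In case (E), $v_\mu(\tau)$ is bounded, and its imaginary part is small and at least $c_\mu>0$ by Lemma 2.1 and (4.1). This proves the claim.

By Lemma 2.1, there is thus a global solution $W(\cdot,\tau)$ of (1.3) starting from $v_\mu(\tau)$. It is continuous in $\tau\in\mathcal O^+$ and holomorphic in the interior of $\mathcal O^+$. By uniqueness, $W(s,\tau)$ depends only on $\tau+s$. Setting $F_\mu(\tau+s):=W(s,\tau)$ therefore defines a holomorphic function on a half-strip $\Sigma$ that does not depend on $\mu$. It has values in $\overline D$ and continuous boundary values $v_\mu(t)$ for real $t>t_0$.

(c) Fix $x$ and put $g_\mu:=1/(F_\mu(\cdot,x)+i)$, so that $|g_\mu|\le1$. As $\mu\to1$, these functions converge on $\Sigma\cap\mathcal O$. By Vitali's theorem, they converge on all of $\Sigma$ to a holomorphic function $g$. By Hurwitz's theorem, $g$ has no zeros. Set $F:=1/g-i$.

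Let $\mu_n\to1$ be a sequence along which $u_{\mu_n}\to U$, and let $I$ be a short compact interval in $(T_c,\infty)$. On the upper half-disc with diameter $I$, we have $|g_{\mu_n}-g_{\mu_m}|\le2$. On $I$ itself, this difference tends to $0$ uniformly. By the two-constants theorem, $(g_{\mu_n})$ is uniformly Cauchy on each smaller concentric closed half-disc.

Hence $g$ extends continuously to the interior of $I$, with boundary values $1/(U(\cdot,x)+i)$. As $g$ does not depend on the sequence, neither does $U$. The same argument applies to intervals in $(t_0,T)$, where $v_\mu\to u$ by continuous dependence. ∎

### 4.2. Further comments

The closest earlier results all concern $f(u)=u^2$. Masuda (1984) considered Neumann conditions and data close to a positive constant. Stuke (2018) continued special one-dimensional blow-up solutions, which emanate from an equilibrium, through complex time and eventually back to the real axis. Fiedler and Stuke (2024) study the related complex-time singularities of heteroclinic orbits.

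On the computational side, Cho, Okamoto and Shōji (2016) integrated numerically along complex time paths. Takayasu et al. (2022) gave a computer-assisted proof of branching for one explicit initial function. Fasondini, King and Weideman (2023) integrated through the singularity in real time and observed that the numerical solution turns complex at the blow-up time. Theorem 3.3 establishes such a transition for $p>2$ and for the exponential.

In contrast to these works, Theorems 3.3 and 4.1 need no closeness to a known solution and hold in every dimension. They include Sobolev-supercritical powers and blow-up of type II. For time-increasing solutions of the Dirichlet problem, $T=T_c$ by Martel (1998). So Theorem 4.1 then goes around one single singular time.

Two questions remain open. For solutions not covered by Theorem 4.1, we do not know whether the exceptional null set in part (3) of Theorem 3.3 can be nonempty. We also do not prove that $U$ joins $u_\lambda$ smoothly at time $T_c$ away from the blow-up set.

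## 5. Examples

### 5.1. Spatially constant solutions

Let $\Omega=\mathbb R^N$. In case (E) with $u_0=0$, we have $u_\mu=-\log(1-\mu t)$. This gives
$$U=-\log(\lambda t-1)+i\pi\qquad\text{for }t>1/\lambda.$$
In case (P) with $u_0=1$, we have $u_\mu=(1-(p-1)\mu t)^{-1/(p-1)}$. This gives
$$U=e^{i\theta}\big((p-1)\lambda t-1\big)^{-1/(p-1)}\qquad\text{for }(p-1)\lambda t>1.$$
So $U$ can lie on $\partial D$.

For $p=2$, the same formula gives the real limit $1/(1-\lambda t)$, and the conclusion $\operatorname{Im}U>0$ of Theorem 3.3 fails. For $1<p<2$ and $\mu$ close to the positive axis, $u_\mu$ even crosses the branch cut of $f$.

### 5.2. The Gelfand problem beyond the extremal parameter

Consider case (E) on a bounded domain with Dirichlet conditions. Let $\lambda^*<\infty$ be the supremum of all $\lambda$ for which
$$-\Delta V=\lambda e^V\ \text{ in }\Omega,\qquad V=0\ \text{ on }\partial\Omega \tag{5.1}$$
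has a real classical solution. Near a quadratic turning point, local complex branches are provided by Henderson and Keller (1990). The next result is global in $\lambda$ and does not require the extremal solution to be bounded.

**Theorem 5.1.** *Let $\lambda>\lambda^*$. Then:*

1. *Problem (5.1) has exactly one solution $V\in C^2(\overline\Omega;\mathbb C)$ with $0\le\operatorname{Im}V\le\pi$.*
2. *For every $u_0$, we have $T_c(\lambda)<\infty$. Every continuation $U$ from Theorem 3.3 converges to $V$ as $t\to\infty$, uniformly on $\Omega$ and at an exponential rate.*

*Proof.* Rescale so that $\lambda=1>\lambda^*$.

(a) Suppose that $T_c=\infty$ for $u_0=0$, and take $\lambda'\in(\lambda^*,1)$. By Lemma 1.1, $u_{\lambda'}$ is global and bounded. It increases in time and so converges to a real classical solution of (5.1) with parameter $\lambda'$. This is impossible. Hence $T_c<\infty$ for $u_0=0$, and by comparison for every $u_0\ge0$. We fix $M,t_1,B$ from Lemma 3.2 for $u_0=0$.

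(b) Let $\mathcal A$ be the convex set of all $h\in C^1(\overline\Omega;\mathbb C)$ that vanish on $\partial\Omega$ and satisfy $\delta\varphi\le\operatorname{Im}h\le\pi$ for some $\delta>0$. Take $h^0,h^1\in\mathcal A$. For $s\in[0,1]$, let $v^s=X+iY$ solve the equation in (1.3) with $b=0$ and initial value $(1-s)h^0+sh^1$.

Since $Y_t-\Delta Y=e^X\sin Y$, we have $\delta e^{-\nu t}\varphi\le Y\le\pi$ as long as $v^s$ exists. Local existence, Proposition 2.3 and (2.4) then show that $v^s$ is global. They also bound it on compact time intervals, uniformly in $s$.

We next derive bounds that are uniform in time. Let $-\Delta\rho=1$ with $\rho=0$ on $\partial\Omega$, so that $\rho$ is comparable to $\varphi$. Choose $R\ge1$ with $\operatorname{Re}h^0,\operatorname{Re}h^1\ge-R\rho$. Because $X_t-\Delta X\ge-e^X$, comparison gives $X\ge-R\rho$ for all times.

The solution $w$ of (1.5) with $w_0=-R\rho$ satisfies $w\ge-R\rho$, and therefore
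$$w(t)\ge-RS(t)\rho+e^{-R\|\rho\|_\infty}\big(\rho-S(t)\rho\big).$$
The right-hand side is nonnegative at some time $t_R$, since $S(t)\rho\le Ce^{-\nu t}\rho$. By comparison with $w_M$, we get $w(t_R+t_1)>\widehat M+2$ on $B$.

Now apply Proposition 3.1 with $\eta=0$ on each time interval of length $t_R+t_1$. This gives $Z(t,\cdot)\ge c$ on $B$ for all $t\ge t_R+t_1$. By Lemma 2.2, (1.2), Proposition 2.3 and Duhamel's formula, there is thus a time $t_3$ such that
$$c\varphi\le Y\le C\varphi,\qquad|X|\le C\qquad\text{for all }t\ge t_3\text{ and }s\in[0,1]. \tag{5.2}$$

(c) The derivative $z:=\partial_sv^s$ solves $z_t=\Delta z+e^{v^s}z$ with zero boundary values. By the bounds in (b), we have $|z(t_3)|\le CY(t_3)$, uniformly in $s$.

Suppose that $|z|\le KY$ at some time $t\ge t_3$, and put $Q:=KY-|z|$. Kato's inequality gives
$$Q_t-\Delta Q\ge e^X\cos Y\;Q+Ke^X(\sin Y-Y\cos Y).$$
On $[0,\pi]$, we have $\sin Y-Y\cos Y\ge cY^3$. Hence $Q$ stays nonnegative, and (5.2) yields $Q_t-\Delta Q\ge-CQ+cK\varphi^3$.

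By (1.2) and (5.2), it follows that $Q(t+1)\ge cK\varphi\ge\gamma KY(t+1)$, with $\gamma\in(0,1)$ independent of $t$, $s$ and $K$. In other words, $|z|\le(1-\gamma)KY$ at time $t+1$. Iterating and integrating over $s$, we obtain
$$\|v^1(t)-v^0(t)\|_\infty\le C(1-\gamma)^t. \tag{5.3}$$

(d) Apply (5.3) with $h^1=v^0(1)$. Then $(v^0(n))_{n\in\mathbb N}$ is a Cauchy sequence. By (5.2) and parabolic regularity, its limit $V$ lies in $\mathcal A$, and it is a fixed point of the time-one map. By (5.3), this map has only one fixed point in $\mathcal A$. Every point on the orbit of $V$ is such a fixed point, and so $V$ is stationary.

Now let $V'$ be any solution of (5.1) with $0\le\operatorname{Im}V'\le\pi$. Then $\operatorname{Im}V'$ is superharmonic, and it is not identically zero because $\lambda>\lambda^*$. By Hopf's lemma, $V'\in\mathcal A$, and therefore $V'=V$. This proves (1).

Finally, (3.3) shows that $U(t)\in\mathcal A$ for $t>T_c$. So (2) follows from (a) and (5.3). ∎
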